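\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thm*}{Theorem}

\newcommand{\Gr}{\Gamma}
\newcommand{\parti}{\Pi}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Path}{\mathsf{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Susp}{\mathcal{S}}
\newcommand{\ac}{\text{\textexclamdown}}
\newcommand{\Com}{\mathsf{gcCom}}
\newcommand{\Lie}{\mathsf{gcLie}}
\newcommand{\Ass}{\mathsf{gcAss}}
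\newcommand{\Gerst}{\mathsf{gcGerst}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\title[Koszul contractads by deletion and contraction]{Koszul duality for the homology of the little disks contractads by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lyskov's theorem that the homology of the little $n$-disks contractad is quadratic, Koszul, and self-dual up to suspension. The Koszul complex of a graph is assembled from the Koszul complexes of an edge contraction and an edge deletion, together with the cone of an isomorphism. It is therefore acyclic by induction.

The argument is the same for all $n\geq 1$ and works over the integers. We deduce from it the explicit presentations, and that the commutative, Lie, associative, and Gerstenhaber contractads are Koszul.
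\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{Lys}, Lyskov introduced \textit{contractads}, a version of operads in which the inputs of an operation are the vertices of a connected graph. The basic topological example is the contractad $\D_n$ of little $n$-disks. A point of $\D_n(\Gr)$ is a family of disks, one for each vertex of $\Gr$, in which two disks are forbidden to overlap only when their vertices are adjacent. The purpose of this article is to give a simpler proof of the main results of~\cite{Lys}, which we now state. Coefficients are taken in $\kk$, which is $\mathbb{Z}$ or any field.

\begin{thm*}[Theorems~\ref{thm:main}, \ref{thm:ass}, \ref{thm:en}]
Let $n\geq 1$. Then $H_\bullet(\D_n)$ is a quadratic Koszul contractad, and
\[
H_\bullet(\D_n)^!\cong \Susp^{n-1}H_\bullet(\D_n).
\]
For $n=1$ it is the associative contractad $\Ass$. For $n\geq 2$ it is generated by a product and a bracket of degree $n-1$, subject to \eqref{eq:jacobi} and \eqref{eq:mm}--\eqref{eq:path}; for $n=2$ this is the Gerstenhaber contractad $\Gerst$.
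\end{thm*}

\begin{thm*}[Corollary~\ref{cor:classical}]
Each of $\Com$, $\Lie$, $\Ass$, and $\Gerst$ is a quadratic Koszul contractad.
\end{thm*}

For complete graphs, that is, for operads, the presentation for $n\geq2$ is due to Cohen~\cite{Coh}, and Getzler and Jones~\cite{GJ} proved the Koszul property using Fulton--MacPherson compactifications. The proof for all graphs in~\cite{Lys} develops shuffle contractads, Gr\"obner bases, and a version of Hoffbeck's criterion. It then counts normal monomials for a suitable order, using the homology of partition lattices. The count is compared with the number of chambers for $n=1$, and with the Orlik--Solomon algebra for $n\geq 2$, where a pairing with the no-broken-circuit basis is also needed. Later work of Khoroshkin and Lyskov~\cite{KL1,KL2} adds distributive laws and compactifications to the theory, and refers to~\cite{Lys} for this theorem. Coron~\cite{Cor} treats a Gerstenhaber operad indexed by geometric lattices, again by means of Gr\"obner bases.

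We proceed in the opposite order. Before knowing any generators or relations, we write down the complex $\Kos(\Gr)$ that ought to be the Koszul complex. For an edge $e$, it has a filtration with three quotients:
\[
\Kos(\Gr/e),\qquad \Kos(\Gr\setminus e),\qquad \text{the cone of an isomorphism}.
\]
Hence it is acyclic. Exactness at its two ends then gives quadraticity and self-duality, and the relations are read off from the two connected graphs on three vertices. No monomial orders, spectral sequences, compactifications, or presentations of cohomology rings are needed, and we use only definitions from~\cite{Lys}. The method does not produce the Gr\"obner bases constructed there, and we do not discuss the separate results on spanning trees.

The new step is this filtration (Proposition~\ref{prop:acyclic}). The auxiliary ideas are known, although we prove what we use. Lemma~\ref{lem:dc} is the deletion--restriction sequence of arrangement theory~\cite{OT}; Coron and Lyskov~\cite{CL} recently used such a sequence to obtain the cohomology presentations uniformly for $n\geq 2$. Deletion--restriction for the homology of a lattice with coefficients in a sheaf was developed by Everitt and Turner~\cite{ET}. Lemma~\ref{lem:criterion} adapts the standard argument that an algebra with a linear resolution is quadratic~\cite{PP}. The link between the Jacobi identity and the pairing of Koszul dual operads goes back to Ginzburg and Kapranov~\cite{GK}.

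\subsection*{Organisation}
Section~\ref{sec:contractads} fixes the definitions and gives a criterion for the Koszul property. Section~\ref{sec:disks} contains the topology. In Section~\ref{sec:koszul}, we construct the complex and prove that it is acyclic. In Section~\ref{sec:pres}, we find the relations and treat $\Com$ and $\Lie$.

\section{Contractads}\label{sec:contractads}
In this section, we recall the language of~\cite{Lys}. We then explain how to recognise a Koszul contractad without knowing its presentation. All modules are graded, and the Koszul sign rule is in force.

\subsection{Graphs and quadratic contractads}
Graphs are finite, simple, and non-empty, but may be disconnected. We write $\Path_r$ and $\K_r$ for the path and the complete graph on $\{1,\dots,r\}$. A \textit{tube} of $\Gr$ is a vertex set $G$ whose induced subgraph $\Gr|_G$ is connected, and $\parti(\Gr)$ is the set of partitions of the vertices into tubes. For a partition $I$, the graph $\Gr/I$ has the blocks as vertices, two blocks being adjacent if some edge joins them. We put $\Gr|_I=\coprod_{G\in I}\Gr|_G$. Collapsing only $G$ gives the graph $\Gr/G$, and removing an edge $e$ gives $\Gr\setminus e$. An edge is also regarded as a graph isomorphic to $\Path_2$.

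A \textit{contractad} $\Pop$ assigns a module $\Pop(\Gr)$ to each connected graph, functorially in isomorphisms, and has compositions
\[
\circ_G=\circ^{\Gr}_G\colon\Pop(\Gr/G)\otimes\Pop(\Gr|_G)\to\Pop(\Gr)
\]
for all tubes $G$. These obey the same unit, associativity, and equivariance axioms as the partial compositions of an operad. We always assume $\Pop(\Path_1)=\kk$, and we write $\Pop(\Gr|_I)=\bigotimes_{G\in I}\Pop(\Gr|_G)$.

The componentwise tensor product $\Q\otimes\Pop$ of contractads is a contractad. The suspension contractad is $\Susp(\Gr)=\operatorname{Hom}((\kk s)^{\otimes V_\Gr},\kk s)$ with $|s|=1$, and $\Susp^n\Pop=\Susp^{\otimes n}\otimes\Pop$. The line $\Susp(\Gr)$ depends only on the vertex set $V_\Gr$ and has degree $1-|V_\Gr|$. Permutations act on it by their signs, and the compositions of $\Susp$ are isomorphisms.

The free contractad $\T(\E)$ on generators $\E$ in the component $\Path_2$ is spanned by binary trees decorated by $\E$, in which the leaves above each vertex form a tube. On the connected three-vertex graphs $\Path_3$ and $\K_3$, it is
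\[
\T(\E)(\Gr)=\bigoplus_{e\in E_\Gr}\E(\Gr/e)\otimes\E(e).
\]
Imposing relations $\R$ in these two components gives a \textit{quadratic} contractad $\Pop=\Pop(\E,\R)$. Its Koszul dual cocontractad $\Pop^{\ac}$ has cogenerators $s\E$ and corelations $s^2\R$. For $\E$ free of finite rank, this means that $\Pop^{\ac}$ is the linear dual of $\Pop((s\E)^*,(s^2\R)^\perp)$. One sets $\Pop^!=\Susp^{-1}(\Pop^{\ac})^*$.

\subsection{Koszul complexes}
Let $\Pop$ and $\Q$ be contractads whose components are free of finite rank. Let $\kappa\in\Q(\Path_2)\otimes\Pop(\Path_2)$ be an element of degree $-1$ fixed by the transposition. We also view it as a map $\Q(\Path_2)^*\to\Pop(\Path_2)$. Put
\begin{equation}\label{eq:complex}
\Kos(\Gr)=\bigoplus_{I\in\parti(\Gr)}\Kos_I(\Gr),\qquad \Kos_I(\Gr)=\Q(\Gr/I)^*\otimes\Pop(\Gr|_I).
\end{equation}
Given an edge $a=\{A,B\}$ of $\Gr/I$, let $J$ be obtained from $I$ by merging $A$ and $B$. Define $d_a\colon\Kos_I(\Gr)\to\Kos_J(\Gr)$ as the composite
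\begin{equation}\label{eq:d}
\begin{split}
\Q(\Gr/I)^*\otimes\Pop(\Gr|_I)&\xrightarrow{(\circ_a)^*}\Q(\Gr/J)^*\otimes\Q(a)^*\otimes\Pop(\Gr|_I)\\
&\xrightarrow{\ \ \kappa\ \ }\Q(\Gr/J)^*\otimes\Pop(a)\otimes\Pop(\Gr|_I)\longrightarrow\Q(\Gr/J)^*\otimes\Pop(\Gr|_J),
\end{split}
\end{equation}
where the last map substitutes the factors $\Pop(\Gr|_A)$ and $\Pop(\Gr|_B)$ into $\Pop(a)$. Let $d$ be the sum of all the $d_a$.

In $d^2$, the two orders of contracting a pair of disjoint edges cancel, because $\kappa$ is odd. The terms that merge three given blocks add up to a map of the form \eqref{eq:d}, with $a$ replaced by a three-vertex graph and $\kappa$ by $\pm\sum_e\kappa\circ_e\kappa$. So $d^2=0$ as soon as the Maurer--Cartan equation holds:
\begin{equation}\label{eq:mc}
\sum_{e\in E_\Gr}\kappa\circ^\Gr_e\kappa=0\quad\text{in }(\Q\otimes\Pop)(\Gr),\qquad \Gr=\Path_3,\ \K_3.
\end{equation}
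The resulting complex is the twisted product $\Q^*\circ^\kappa\Pop$ of~\cite{Lys}.

\begin{defi}[\cite{Lys}]
The Koszul complex of a quadratic contractad $\Pop$ is the complex \eqref{eq:complex} in which $\Q^*=\Pop^{\ac}$ and $\kappa$ is the desuspension $s\E\to\E$. One calls $\Pop$ Koszul if this complex is acyclic for all connected $\Gr\neq\Path_1$.
\end{defi}

\begin{lemma}\label{lem:criterion}
Suppose that $\kappa\colon\Q(\Path_2)^*\to\Pop(\Path_2)$ is bijective and satisfies \eqref{eq:mc}, and that $\Kos(\Gr)$ is acyclic for all connected $\Gr\neq\Path_1$. Then $\Pop$ is quadratic with generators $\Pop(\Path_2)$, it is Koszul, and $\Pop^{\ac}\cong\Q^*$.
\end{lemma}
\begin{proof}
Let $\E=\Pop(\Path_2)$, let $\R$ be the kernel of $\T(\E)\to\Pop$ on three-vertex graphs, and let $\widetilde\Pop=\Pop(\E,\R)$. Define $\widetilde\Q$ from $\Q$ in the same way. The maps $\widetilde\Pop\to\Pop$ and $\widetilde\Q\to\Q$ are bijective on graphs with at most two vertices and injective on those with three. In particular, \eqref{eq:mc} holds in $\Q\otimes\widetilde\Pop$ and in $\widetilde\Q\otimes\Pop$. We show that both maps are bijective on a graph $\Gr$ with at least three vertices, assuming this for graphs with fewer vertices.

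Let $\Kos^j$ be the part of $\Kos(\Gr)$ indexed by partitions with $j$ blocks. Replacing $\Pop$ by $\widetilde\Pop$ changes only the last term $\Kos^1=\Pop(\Gr)$ of the complex. The new differential $\Kos^2\to\widetilde\Pop(\Gr)$ is onto, since $\kappa$ is bijective and every binary tree consists of two trees grafted onto a root vertex. We obtain maps
\[
\coker(\Kos^3\to\Kos^2)\twoheadrightarrow\widetilde\Pop(\Gr)\to\Pop(\Gr).
\]
Their composite is bijective by acyclicity, so both are bijective.

The dual complex $\bigoplus_I\Q(\Gr/I)\otimes\Pop(\Gr|_I)^*$ is also acyclic. Replacing $\Q$ by $\widetilde\Q$ in it changes only its last term $\Q(\Gr)$. The new last differential
\[
\bigoplus_{e\in E_\Gr}\widetilde\Q(\Gr/e)\otimes\Pop(e)^*\to\widetilde\Q(\Gr)
\]
is onto, since every binary tree has a vertex whose two inputs are leaves. The same cokernel argument gives $\widetilde\Q(\Gr)\cong\Q(\Gr)$. Thus $\Pop$ and $\Q$ are quadratic.

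Finally, use $\kappa$ to identify $\Q(\Path_2)^*$ with $s\E$. For a three-vertex graph, exactness of
\[
0\to\Q(\Gr)^*\to\bigoplus_{e\in E_\Gr}\Q(\Gr/e)^*\otimes\Pop(e)\to\Pop(\Gr)\to0
\]
says that the submodule $\Q(\Gr)^*\subset\bigoplus_e s\E\otimes s\E$ equals $s^2\R(\Gr)$. So the relations of $\Q$ are $(s^2\R)^\perp$. Hence $\Q^*=\Pop^{\ac}$, and $\Kos$ is the Koszul complex of $\Pop$.
\end{proof}

\section{Little disks contractads}\label{sec:disks}
In this section, we prove the two topological facts on which the argument rests: an exact sequence and the Jacobi identity. From now on, $n\geq1$ and $\Pop=H_\bullet(\D_n)$.

\subsection{Disks and configurations}
Let $\Disc\subset\mathbb{R}^n$ be the closed unit disk. The space $\D_n(\Gr)$ consists of the families of disks $x_v+r_v\Disc\subset\Disc$, $v\in V_\Gr$, whose interiors are disjoint for adjacent vertices. The composition $\circ_G$ rescales a configuration and inserts it into the disk labelled $G$.

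These definitions make sense for disconnected graphs and for arbitrary non-empty vertex sets $G$, and we use them in this generality. Disjoint unions of graphs go to products of spaces. If $\Gr'$ is obtained from $\Gr$ by deleting edges, the inclusion $\D_n(\Gr)\subset\D_n(\Gr')$ induces a map
\[
\rho\colon\Pop(\Gr)\to\Pop(\Gr').
\]
These maps commute with compositions.

Let $X_\Gr$ be the space of families of points $(x_v)$ in the open unit disk with $x_u\neq x_v$ for every edge $\{u,v\}$. Taking centres is a homotopy equivalence $\D_n(\Gr)\to X_\Gr$: for given centres the allowed radii form a convex set, and small allowed radii can be chosen continuously. Each edge $\{u,v\}$, once oriented, has a \textit{direction map}
\[
X_\Gr\to S^{n-1},\qquad x\mapsto\frac{x_v-x_u}{|x_v-x_u|}.
\]
The direction of $x_2-x_1$ identifies $\Pop(\Path_2)$ with $H_\bullet(S^{n-1})$. This module has a basis consisting of the class $m$ of the point $(1,0,\dots,0)$ and the class $b=[\partial\Disc]$. We have $b^{(12)}=(-1)^nb$. If $n\geq2$, then $m^{(12)}=m$; if $n=1$, then $b=m-m^{(12)}$. In formulas on $\Path_3$ and $\K_3$, two-vertex graphs are identified with $\Path_2$ by ordering their vertices by least label.

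\subsection{The exact sequence and the Jacobi identity}

\begin{lemma}\label{lem:dc}
For every graph $\Gr$, the module $\Pop(\Gr)$ is free of finite rank. For every edge $e$, there is an exact sequence
\[
0\to\Pop(\Gr/e)\xrightarrow{\ -\circ_e b\ }\Pop(\Gr)\xrightarrow{\ \rho\ }\Pop(\Gr\setminus e)\to0.
\]
\end{lemma}
\begin{proof}
Let $e=\{u,v\}$. Then $X_\Gr$ is the complement in $X_{\Gr\setminus e}$ of the closed submanifold $Z=\{x_u=x_v\}\cong X_{\Gr/e}$. Moving $x_u$ and $x_v$ slightly apart gives a tubular neighbourhood $Z\times\Disc$ of $Z$. Its boundary inclusion $j\colon Z\times S^{n-1}\to X_\Gr$ represents $\circ_e$ up to homotopy. By excision, the sequence of the pair $(X_{\Gr\setminus e},X_\Gr)$ reads
\[
\cdots\to H^i(X_{\Gr\setminus e})\to H^i(X_\Gr)\xrightarrow{\res}H^{i-n+1}(Z)\to H^{i+1}(X_{\Gr\setminus e})\to\cdots,
\]
where $\res$ is $j^*$ followed by the slant product with $b$.

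We prove by induction on the number of edges that $\res$ is onto, and that $H^\bullet(X_\Gr)$ is free of finite rank and generated as an algebra by pullbacks along direction maps. If there are no edges, $X_\Gr$ is contractible. Otherwise, every edge of $\Gr/e$ comes from an edge of $\Gr\setminus e$, so the restriction $H^\bullet(X_{\Gr\setminus e})\to H^\bullet(Z)$ is onto by induction. Let $\omega$ be the pullback, along the direction map of $e$, of a class with value $1$ on $b$. Then
\[
\res(\alpha\omega)=\pm\alpha|_Z\qquad\text{for }\alpha\in H^\bullet(X_{\Gr\setminus e}).
\]
So $\res$ is onto and the long sequence breaks into short exact sequences. These show that $H^\bullet(X_\Gr)$ is free of finite rank and spanned by the classes $\alpha$ and $\alpha\omega$, which completes the induction. The spaces are semialgebraic, hence of finite type, and the lemma follows by dualising.
\end{proof}

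In particular, the K\"unneth formula shows that the two meanings of $\Pop(\Gr|_I)$ agree. It also shows that the diagonal of $\D_n$ induces a morphism of contractads $\delta\colon\Pop\to\Pop\otimes\Pop$.

\begin{lemma}\label{lem:jacobi}
In $\Pop(\K_3)$, we have
\begin{equation}\label{eq:jacobi}
b\circ^{\K_3}_{\{1,2\}}b+(b\circ^{\K_3}_{\{1,2\}}b)^{(123)}+(b\circ^{\K_3}_{\{1,2\}}b)^{(321)}=0.
\end{equation}
\end{lemma}
\begin{proof}
This identity is classical, and we recall a proof. The triples with $\sum x_i=0$ and $\sum|x_i|^2=1/4$ form a sphere of dimension $2n-1$, in which the loci $x_i=x_j$ are three disjoint $(n-1)$-spheres. Remove the sets $|x_i-x_j|<\varepsilon$ for a small $\varepsilon$. What remains is a compact oriented manifold in $X_{\K_3}$ bounded by three copies of $S^{n-1}\times S^{n-1}$. The copy $|x_1-x_2|=\varepsilon$ is parametrised by the directions of $x_3-(x_1+x_2)/2$ and $x_2-x_1$, so it represents $\pm b\circ_{\{1,2\}}b$. The cycle $(123)$ permutes the three copies, and it preserves the orientation of the sphere because its order is odd. Hence the left side of \eqref{eq:jacobi} is the class of a boundary.
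\end{proof}

\section{Koszul duality for the little disks contractads}\label{sec:koszul}
In this section, we verify the hypotheses of Lemma~\ref{lem:criterion} for $\Pop=H_\bullet(\D_n)$ and $\Q=\Susp^n\Pop$.

\subsection{The twisting morphism}
Since $\Susp(\Gr)$ depends only on the vertex set, the modules $\Q(\Gr)=\Susp(\Gr)^{\otimes n}\otimes\Pop(\Gr)$, their compositions, and the maps $\rho$ are defined for all graphs. Choose a generator $\sigma$ of $\Susp(\Path_2)^{\otimes n}$ and put $\beta=\sigma\otimes b\in\Q(\Path_2)$. This element has degree $-1$ and is fixed by the transposition. Lemma~\ref{lem:dc} gives exact sequences
\begin{equation}\label{eq:dcdual}
0\to\Q(\Gr\setminus e)^*\xrightarrow{\ \rho^*\ }\Q(\Gr)^*\xrightarrow{(-\circ_e\beta)^*}\Q(\Gr/e)^*\to0.
\end{equation}
We define $\kappa$ as the image of $\beta$ under the morphism of contractads $1\otimes\delta\colon\Q\to\Q\otimes\Pop$. For all $n\geq1$ we have $\delta(b)=b\otimes m+m^{(12)}\otimes b$, so
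\begin{equation}\label{eq:kappa}
\kappa=\beta\otimes m+(\sigma\otimes m^{(12)})\otimes b.
\end{equation}

\begin{lemma}\label{lem:kappa}
The map $\kappa\colon\Q(\Path_2)^*\to\Pop(\Path_2)$ is bijective and satisfies \eqref{eq:mc}.
\end{lemma}
\begin{proof}
It is bijective because $\{b,m^{(12)}\}$ and $\{m,b\}$ are bases of $\Pop(\Path_2)$. As $1\otimes\delta$ is a morphism, it remains to prove $\sum_e\beta\circ_e\beta=0$. On $\K_3$, the three terms are cyclically permuted by $(123)$, which acts trivially on $\Susp(\K_3)$. So their sum vanishes by \eqref{eq:jacobi}. The equation on $\Path_3$ follows by deleting the edge $\{1,3\}$, since $\rho$ kills $\beta\circ_{\{1,3\}}\beta$ by Lemma~\ref{lem:dc}.
\end{proof}

\subsection{Deletion and contraction}
Formulas \eqref{eq:complex} and \eqref{eq:d} now define a complex $\Kos(\Gr)$ for every graph, connected or not.

\begin{prop}\label{prop:acyclic}
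If $\Gr$ has at least one edge, then $\Kos(\Gr)$ is acyclic.
\end{prop}
\begin{proof}
If $\Gr$ has exactly one edge, there are two partitions, and the differential is the bijection $\kappa$ tensored with a line. Otherwise, choose an edge $e$ and put $\Gr'=\Gr\setminus e$. Both $\Gr/e$ and $\Gr'$ have at least one edge and fewer edges than $\Gr$. By induction, $\Kos(\Gr/e)$ and $\Kos(\Gr')$ are acyclic.

\medskip\noindent\textbf{Step 1: the contraction.}
Partitions of $\Gr/e$ are the same as partitions $I$ of $\Gr$ with $e$ inside a block, and corresponding partitions have the same contracted graph. The formula $c\otimes p\mapsto c\otimes(p\circ_e b)$ therefore defines a map $\Kos(\Gr/e)\to\Kos(\Gr)$ of degree $n-1$. It commutes with $d$ by associativity of composition. Apply Lemma~\ref{lem:dc} to $\Gr|_I$ when $e$ is inside a block of $I$, and note that $\Gr|_I=\Gr'|_I$ otherwise. We find that the map is injective, with cokernel
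\[
\La=\bigoplus_{I\in\parti(\Gr)}\La_I,\qquad\La_I=\Q(\Gr/I)^*\otimes\Pop(\Gr'|_I).
\]
It suffices to prove that $\La$ is acyclic.

\medskip\noindent\textbf{Step 2: critical partitions.}
Call $I\in\parti(\Gr')$ \textit{critical} if $e$ joins two different blocks of $I$ and is the only edge of $\Gr$ between them. Let $I^+$ be the result of merging these blocks. A partition of $\Gr$ fails to be a partition of $\Gr'$ exactly when deleting $e$ breaks one of its blocks in two. Thus $I\mapsto I^+$ is a bijection from the critical partitions to $\parti(\Gr)\setminus\parti(\Gr')$. Moreover, $I$ is the only partition of $\Gr'$ from which $I^+$ arises by a single merge.

Let $I$ be critical, and regard $e$ as an edge of $\Gr/I$. We compute $d_e\colon\La_I\to\La_{I^+}$. No edge of $\Gr'$ joins the two merged blocks. Hence $\Gr'|_{I^+}=\Gr'|_I$, and the substitution
\[
\Pop(e)\otimes\Pop(\Gr'|_I)\to\Pop(\Gr'|_{I^+})
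\]
depends on its first argument only through the homology of the space of two unconstrained disks. That space is contractible and contains the pair $(\Disc,\Disc)$. So $m$ acts as the identity and $b$ acts as zero. By \eqref{eq:kappa}, the map $d_e$ is $(-\circ_e\beta)^*\otimes1$, up to sign. Since $(\Gr/I)\setminus e=\Gr'/I$, the sequence \eqref{eq:dcdual} for $\Gr/I$ gives an exact sequence
\begin{equation}\label{eq:critical}
0\to\Kos_I(\Gr')\xrightarrow{\rho^*\otimes1}\La_I\xrightarrow{\ d_e\ }\La_{I^+}\to0.
\end{equation}
If $I\in\parti(\Gr')$ is not critical, then $\Gr'/I=\Gr/I$, and so $\Kos_I(\Gr')=\La_I$.

\medskip\noindent\textbf{Step 3: the deletion.}
By Step 2, $\rho^*\otimes1$ embeds $\Kos(\Gr')$ in $\La$. It is a chain map. Indeed, it respects the components of $d$ between partitions of $\Gr'$, because $\rho$ commutes with compositions. The only components that lead out of $\parti(\Gr')$ are the maps $d_e$ in \eqref{eq:critical}, and they vanish on $\Kos(\Gr')$. The quotient complex is
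\[
\La/\Kos(\Gr')=\Big(\bigoplus_{I\text{ critical}}\La_I/\Kos_I(\Gr')\Big)\oplus\Big(\bigoplus_{I\text{ critical}}\La_{I^+}\Big).
\]
The second summand is a subcomplex, since merging blocks never separates the ends of $e$. The component of $d$ from the first summand to the second is the direct sum of the maps $d_e$, which is bijective by \eqref{eq:critical}. So the quotient is the cone of an isomorphism and is acyclic. As $\Kos(\Gr')$ is acyclic, so is $\La$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq1$, the contractad $H_\bullet(\D_n)$ is quadratic with generators $H_\bullet(S^{n-1})$ in the component $\Path_2$. It is Koszul, and $H_\bullet(\D_n)^!\cong\Susp^{n-1}H_\bullet(\D_n)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:kappa} and Proposition~\ref{prop:acyclic} allow us to apply Lemma~\ref{lem:criterion}. It shows that $\Pop$ is quadratic and Koszul with $(\Pop^{\ac})^*\cong\Susp^n\Pop$. Hence $\Pop^!\cong\Susp^{n-1}\Pop$.
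\end{proof}

\section{Presentations}\label{sec:pres}
In this section, we identify $H_\bullet(\D_n)$ with the contractads defined by generators and relations in~\cite{Lys}. By Theorem~\ref{thm:main}, only the graphs $\Path_3$ and $\K_3$ need to be examined. Each relation is imposed together with its images under graph automorphisms.

\subsection{Dimension one}
The contractad $\Ass$ has generators $\nu,\nu^{(12)}$ in the component $\Path_2$ and relations
\begin{gather*}
\nu\circ^\Gr_{\{1,2\}}\nu=\nu\circ^\Gr_{\{2,3\}}\nu\qquad(\Gr=\Path_3,\ \K_3),\\
\nu^{(12)}\circ^{\Path_3}_{\{1,2\}}\nu=\nu\circ^{\Path_3}_{\{2,3\}}\nu^{(12)},\qquad
\nu\circ^{\Path_3}_{\{1,2\}}\nu^{(12)}=\nu^{(12)}\circ^{\Path_3}_{\{2,3\}}\nu.
\end{gather*}

\begin{theorem}\label{thm:ass}
The assignment $\nu\mapsto m$ defines an isomorphism $\Ass\cong H_\bullet(\D_1)$.
\end{theorem}
\begin{proof}
A component of $X_\Gr$ is a convex set, specified by the order of the two ends of each edge. Tree monomials in $m$ and $m^{(12)}$ are bracketed words, and each is sent to the class of a component. So the relations are spanned by the differences of words that order every edge in the same way. On $\K_3$ they are $(ij)k=i(jk)$. On $\Path_3$, the eight words fall into the pairs
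\[
(12)3=1(23),\qquad 3(21)=(32)1,\qquad 3(12)=1(32),\qquad (21)3=(23)1.
\]
The second is the image of the first under $(13)$, so these are exactly the relations of $\Ass$.
\end{proof}

\subsection{Higher dimensions}

\begin{theorem}\label{thm:en}
Let $n\geq2$. Then $H_\bullet(\D_n)$ has generators $m=m^{(12)}$ of degree $0$ and $b=(-1)^nb^{(12)}$ of degree $n-1$. Its defining relations are the Jacobi identity \eqref{eq:jacobi} and
\begin{gather}
m\circ^\Gr_{\{1,2\}}m=m\circ^\Gr_{\{2,3\}}m\qquad(\Gr=\Path_3,\ \K_3),\label{eq:mm}\\
b\circ^{\K_3}_{\{1,2\}}m=m\circ^{\K_3}_{\{2,3\}}b+(m\circ^{\K_3}_{\{1,2\}}b)^{(23)},\label{eq:leibniz}\\
b\circ^{\Path_3}_{\{1,2\}}m=m\circ^{\Path_3}_{\{2,3\}}b,\qquad
b\circ^{\Path_3}_{\{1,2\}}b=(-1)^{n-1}\,b\circ^{\Path_3}_{\{2,3\}}b.\label{eq:path}
\end{gather}
For $n=2$, this is the presentation defining $\Gerst$.
\end{theorem}
\begin{proof}
Relation \eqref{eq:mm} holds because $X_\Gr$ is connected. For \eqref{eq:leibniz}, fix $x_1$ and $x_2$ and let $x_3$ move. A sphere enclosing both points is homologous, in their complement, to the sum of two small spheres around them. Deleting the edge $\{1,3\}$ kills the terms of the form $p\circ_{\{1,3\}}b$, and so turns \eqref{eq:leibniz} and \eqref{eq:jacobi} into \eqref{eq:path}.

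Let $\Gr$ be $\Path_3$ or $\K_3$. Modulo the listed relations, the free contractad is spanned on $\Gr$ by one monomial $m\circ_em$, all the $m\circ_eb$, and all but one of the $b\circ_eb$. This makes $4$ elements for $\Path_3$ and $6$ for $\K_3$. They span $\Pop(\Gr)$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:dc}, the module $\Pop(\Path_3)$ is free of rank $2+2=4$, and $\Pop(\K_3)$ is free of rank $2+4=6$. Hence there are no further relations.
\end{proof}

\subsection{Commutative and Lie contractads}
The contractad $\Com$ has every component equal to $\kk$, with compositions given by multiplication. The contractad $\Lie$ has one antisymmetric generator $b$ of degree $0$, subject to \eqref{eq:jacobi} and $b\circ^{\Path_3}_{\{1,2\}}b=b\circ^{\Path_3}_{\{2,3\}}b$.

\begin{cor}\label{cor:classical}
Each of $\Com$, $\Lie$, $\Ass$, and $\Gerst$ is a quadratic Koszul contractad.
\end{cor}
\begin{proof}
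The last two are $H_\bullet(\D_1)$ and $H_\bullet(\D_2)$. For the first two, take $n=3$. The relations of Theorem~\ref{thm:en} are homogeneous in $m$ and in $b$. So $\Pop$, $\Pop^{\ac}$, and the Koszul complex split according to the total number of occurrences of each letter.

The part of $\Pop$ without $b$ is presented by $m$ and \eqref{eq:mm}. It equals $H_0(\D_3)$, which is $\Com$ because the spaces $X_\Gr$ are connected. The part without $m$ is presented by $b$ and the relations of $\Lie$. Here $b$ has degree $2$ rather than $0$, which changes no signs. The corresponding parts of the Koszul complex of $\Pop$ are therefore the Koszul complexes of $\Com$ and, up to regrading, of $\Lie$. They are acyclic, being direct summands of an acyclic complex.
\end{proof}

\noindent\textbf{Remark:} The dimension formulas also follow from Lemma~\ref{lem:dc}. For $n\geq2$, the polynomial $\sum_j(-1)^j\rk H_{j(n-1)}(X_\Gr)\,t^{|V_\Gr|-j}$ has the same deletion--contraction recursion and the same values on edgeless graphs as the chromatic polynomial $\chi_\Gr(t)$, so the two coincide. Taking $j=|V_\Gr|-1$ gives $\rk\Lie(\Gr)=|\chi_\Gr'(0)|$.

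\end{document}
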